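\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title[Domination--packing ratios in connected graphs of bounded degree]
{Asymptotically sharp bounds on domination--packing ratios\\ in connected graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\gamma(G)\) and \(\rho(G)\) be the domination and packing numbers of a graph \(G\), and let \(c_\Delta\) be the limsup of \(\gamma(G)/\rho(G)\), as \(\rho(G)\to\infty\), over connected graphs of maximum degree at most \(\Delta\). We determine \(c_\Delta\) up to an additive error that tends to zero:
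\[
  \Delta-\frac{44}{\Delta}\leq c_\Delta<\Delta .
\]
The upper bound holds for every \(\Delta\geq2\). It comes from a structural result, which implies that for each \(\Delta\) only finitely many connected graphs attain the inequality \(\gamma\leq\Delta\rho\) of Henning, L\"owenstein, and Rautenbach. The lower bound holds for every sufficiently large \(\Delta\) and is witnessed by bridgeless \(\Delta\)-regular graphs. Thus the bound \(\gamma\leq(\Delta-1)\rho+1\) conjectured by G\'omez and Guti\'errez fails in every large degree, and it cannot be repaired by replacing \(\Delta-1\) with \(\Delta-\varepsilon\) for any fixed \(\varepsilon>0\).
\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. For vertices \(u,v\) of a graph \(G\), we write \(d_G(u,v)\) for their distance, and \(N(v)\) and \(N[v]\) for the open and closed neighborhoods of \(v\). A vertex \emph{dominates} the members of its closed neighborhood, and a set dominates everything dominated by one of its members. The \emph{domination number} \(\gamma(G)\) is the least size of a set dominating \(V(G)\). A \emph{packing} is a set of vertices at pairwise distance at least \(3\), and the \emph{packing number} \(\rho(G)\) is the largest size of a packing.

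No vertex dominates two members of a packing, so \(\rho(G)\leq\gamma(G)\). The ratio \(\gamma(G)/\rho(G)\) is unbounded in general \cite{BHV}, and much recent work aims at its best possible bound in a given class of graphs; see \cite{BCGY,CvB,DG,GG}. For graphs with maximum degree at most \(\Delta\) and no isolated vertices, Henning, L\"owenstein, and Rautenbach \cite{HLR} observed that
\begin{equation}\label{eq:HLR}
  \gamma(G)\leq\Delta\,\rho(G).
\end{equation}
They determined the connected graphs attaining equality when \(\Delta\leq3\). For \(\Delta=3\) there are three, and they conjectured that connected subcubic graphs satisfy the much stronger inequality \(\gamma(G)\leq2\rho(G)+1\). G\'omez and Guti\'errez extended this conjecture to all degrees.

\begin{conjecture}[G\'omez--Guti\'errez {\cite[Conjecture~2]{GG}}]\label{conj:GG}
Every connected graph \(G\) with at least two vertices and maximum degree \(\Delta\) satisfies
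\[
  \gamma(G)\leq(\Delta-1)\rho(G)+1 .
\]
\end{conjecture}

They also asked whether at least the weaker inequality
\begin{equation}\label{eq:relaxed}
  \gamma(G)\leq\max\bigl\{(\Delta-1)\rho(G),\ \Delta(\rho(G)-1)\bigr\}+1
\end{equation}
holds. Behind both statements is a question of Brooks type: by how much does connectivity improve \eqref{eq:HLR}? To measure the improvement, let \(c_\Delta\) be the limsup of \(\gamma(G)/\rho(G)\), as \(\rho(G)\to\infty\), over connected graphs of maximum degree at most \(\Delta\). Conjecture~\ref{conj:GG} predicts \(c_\Delta\leq\Delta-1\).

Bonamy, Csik\'os, Gujgiczer, and Yuditsky \cite{BCGY} found infinitely many subcubic graphs with \(\gamma=2\rho+1\). Huh and Kim \cite{HK} then disproved the conjecture for \(\Delta=3\) by showing that \(c_3\geq13/6\). Their graphs have many bridges, and they conjectured that \(\gamma\leq2\rho+1\) survives for connected bridgeless subcubic graphs. For general \(\Delta\), we know of no earlier improvement of \(c_\Delta\leq\Delta\), and of no earlier counterexample to Conjecture~\ref{conj:GG} with \(\Delta\geq4\).

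We prove that connectivity always improves the coefficient in \eqref{eq:HLR}, but by an amount that tends to zero:
\begin{equation}\label{eq:main}
  \Delta-\frac{44}{\Delta}\ \leq\ c_\Delta\ \leq\ \Delta-\Delta^{-4\Delta-9}.
\end{equation}
The upper bound holds for all \(\Delta\geq2\) (Theorem~\ref{thm:upper}). Its proof shows that a connected graph attaining \eqref{eq:HLR} has diameter at most \(2\Delta\), so the finiteness of the list in \cite{HLR} persists in every degree. It also gives \eqref{eq:relaxed} whenever \(\rho(G)\) is large in terms of \(\Delta\). The lower bound holds for all sufficiently large \(\Delta\), with no arithmetic condition on \(\Delta\) (Theorem~\ref{thm:lower}). It is witnessed by connected bridgeless \(\Delta\)-regular graphs. In particular,
\[
  c_\Delta=\Delta-o(1),
\]
Conjecture~\ref{conj:GG} fails by an unbounded amount in every large degree, and excluding bridges does not rescue it.

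For the upper bound, we study vertex sets on which \eqref{eq:HLR} is an equality. A minimal such set joining two given vertices has a large packing, yet it can be dominated cheaply along a shortest path. For the lower bound, we build blocks that need \(\Delta\) dominating vertices and whose vertices, apart from seven ports, are pairwise at distance at most \(2\). The ports have many spare edges, so the ports of about \(\Delta^2\) blocks, up to a constant factor, can be made to share a single packing vertex. This extends an idea of Huh and Kim, who let two copies of a nine-vertex graph share a packing vertex through a common neighbor of their roots.

Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:blocks} introduces blocks and the closing lemma, and gives an explicit block for \(\Delta=2^e+1\). Section~\ref{sec:family} constructs a block for every large degree, and Section~\ref{sec:remarks} contains concluding remarks.

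\section{Relative parameters, tight sets, and the upper bound}\label{sec:upper}

In this section \(\Delta\geq2\), and \(G\) is a connected graph with at least two vertices and maximum degree at most \(\Delta\).

\subsection{Relative parameters and linked sets}

For \(X\subseteq V(G)\), let \(\gamma(X)\) be the least size of a subset of \(V(G)\) dominating \(X\), and let \(\rho(X)\) be the largest size of a packing of \(G\) contained in \(X\). These relative parameters, and the deletion step in Lemma~\ref{lem:tight}(b), come from the inductive method of \cite{BCGY,DG,CvB}.

Let \(N^2[X]\) be the set of vertices at distance at most \(2\) from \(X\), and put \(N^2[v]=N^2[\{v\}]\). Two distinct vertices \emph{conflict} if their distance in \(G\) is at most \(2\). Let \(\Gamma\) be the graph on \(V(G)\) whose edges are the conflicting pairs. A nonempty set \(X\) is \emph{linked} if \(\Gamma[X]\) is connected. The \emph{components} of \(X\) are the vertex sets of the components of \(\Gamma[X]\).

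\begin{lemma}\label{lem:cover}
\leavevmode
\begin{enumerate}
\item[(a)] Every \(X\subseteq V(G)\) satisfies \(\gamma(X)\leq\Delta\rho(X)\).
\item[(b)] Every linked set \(P\) satisfies \(\gamma(N^2[P])\leq(\Delta-1)|P|+1\).
\end{enumerate}
\end{lemma}

\begin{proof}
Since \(G\) has no isolated vertices, \(N(v)\) dominates \(N^2[v]\) for every \(v\). A maximal packing \(I\subseteq X\) satisfies \(X\subseteq N^2[I]\), which gives (a).

For (b), order \(P\) so that each vertex after the first conflicts with an earlier one. Select all neighbors of the first vertex. If a later vertex \(v\) conflicts with an earlier vertex \(u\), then \(v\) has a neighbor \(z\in N[u]\). The set \(N[z]\subseteq N^2[u]\) is already dominated, so selecting the at most \(\Delta-1\) other neighbors of \(v\) completes the domination of \(N^2[v]\).
\end{proof}

\subsection{Tight sets}

We call \(X\subseteq V(G)\) \emph{tight} if \(\gamma(X)=\Delta\rho(X)\).

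\begin{lemma}\label{lem:tight}
Let \(X\) be tight.
\begin{enumerate}
\item[(a)] Every component of \(X\) is tight.
\item[(b)] For every \(v\in X\), the set \(X\setminus N^2[v]\) is tight.
\item[(c)] If \(x,y\in X\) conflict, then \(\rho(X\setminus N^2[\{x,y\}])\geq\rho(X)-1\).
\end{enumerate}
\end{lemma}

\begin{proof}
If \(X_1,\dots,X_t\) are the components of \(X\), then
\[
  \gamma(X)\leq\sum_i\gamma(X_i)\leq\Delta\sum_i\rho(X_i)=\Delta\rho(X).
\]
Equality holds throughout, which proves (a). For (b), put \(X'=X\setminus N^2[v]\). Adding \(v\) to a packing in \(X'\) gives a packing in \(X\), so
\[
  \gamma(X)\leq\Delta+\gamma(X')\leq\Delta+\Delta\rho(X')\leq\Delta\rho(X),
\]
and again equality holds throughout. For (c), put \(X''=X\setminus N^2[\{x,y\}]\). Lemma~\ref{lem:cover} gives
\[
  \Delta\rho(X)=\gamma(X)\leq2\Delta-1+\Delta\rho(X''),
\]
so \(\rho(X'')>\rho(X)-2\).
\end{proof}

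Part (c) says that \(\Gamma[X]\) is \(\alpha\)-critical: deleting any edge increases its independence number. The next lemma uses only this property.

\begin{lemma}\label{lem:layers}
Let \(X\) be tight and linked. If two vertices have distance \(d\) in \(\Gamma[X]\), then \(\rho(X)\geq d\).
\end{lemma}

\begin{proof}
Let \(u\) be one of the two vertices. Let \(A_i\) be the set of vertices at distance at most \(i\) from \(u\) in \(\Gamma[X]\), with \(A_{-1}=\varnothing\), and put \(B_i=X\setminus A_i\).

Fix \(0\leq i<d\), and choose conflicting vertices \(x\in A_i\) and \(y\in B_i\). By Lemma~\ref{lem:tight}(c), there is a packing \(I\subseteq X\setminus N^2[\{x,y\}]\) of size \(\rho(X)-1\). Both \((I\cap A_i)\cup\{x\}\) and \((I\cap B_i)\cup\{y\}\) are packings, so
\[
  \rho(A_i)+\rho(B_i)\geq\rho(X)+1.
\]
On the other hand, no vertex of \(A_{i-1}\) conflicts with a vertex of \(B_i\), so
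\[
  \rho(A_{i-1})+\rho(B_i)\leq\rho(X).
\]
Hence \(\rho(A_i)\geq\rho(A_{i-1})+1\) for \(0\leq i<d\), and \(\rho(X)\geq\rho(A_{d-1})\geq d\).
\end{proof}

\begin{proposition}\label{prop:diameter}
If \(X\) is tight and linked, then \(d_G(u,v)\leq2\Delta\) for all \(u,v\in X\).
\end{proposition}

\begin{proof}
Among the tight linked sets containing \(u\) and \(v\), choose an inclusion-minimal one, \(Y\). Let \(P\) be the vertex set of a shortest \(u\)--\(v\) path in \(\Gamma[Y]\), and let \(d=|P|-1\) be its length.

Suppose that some \(h\in Y\) lies outside \(N^2[P]\). Then \(P\subseteq Y\setminus N^2[h]\). By Lemma~\ref{lem:tight}(a) and~(b), the component of \(Y\setminus N^2[h]\) containing \(P\) is tight. It is linked, contains \(u\) and \(v\), and omits \(h\), contrary to the choice of \(Y\).

Thus \(Y\subseteq N^2[P]\). Lemmas~\ref{lem:layers} and~\ref{lem:cover}(b) now give
\[
  \Delta d\leq\Delta\rho(Y)=\gamma(Y)\leq(\Delta-1)(d+1)+1 .
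\]
Hence \(d\leq\Delta\), and \(d_G(u,v)\leq2d\leq2\Delta\).
\end{proof}

\subsection{The upper bound}

Proposition~\ref{prop:diameter} saves one dominating vertex in every sufficiently large ball. The savings in distant balls add up.

\begin{theorem}\label{thm:upper}
Let \(\Delta\geq2\), and let \(G\) be a connected graph with at least two vertices and maximum degree at most \(\Delta\). Then
\[
  \gamma(G)\leq\Delta\rho(G)-\left\lfloor\frac{\rho(G)}{\Delta^{4\Delta+9}}\right\rfloor ,
\]
and if \(\gamma(G)=\Delta\rho(G)\), then \(G\) has diameter at most \(2\Delta\). Consequently,
\[
  c_\Delta\leq\Delta-\Delta^{-4\Delta-9}.
\]
\end{theorem}

\begin{proof}
The statement about equality is Proposition~\ref{prop:diameter} with \(X=V(G)\).

Let \(Z\) be a maximal set of vertices at pairwise distance at least \(4\Delta+9\). The balls of radius \(4\Delta+8\) around \(Z\) cover \(G\), and each has fewer than \(\Delta^{4\Delta+9}\) vertices. Hence \(|Z|>\rho(G)/\Delta^{4\Delta+9}\). If \(|Z|=1\), the asserted inequality is \eqref{eq:HLR}, so assume \(|Z|\geq2\).

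For \(z\in Z\), let \(B_z\) be the ball of radius \(2\Delta+3\) around \(z\). Distinct balls \(B_z\) are at distance at least \(3\). Let \(I\) be a maximal packing among those contained in \(V(G)\setminus\bigcup_zB_z\), and put \(X_z=B_z\setminus N^2[I]\). Then \(V(G)\) is the union of \(N^2[I]\) and the sets \(X_z\). Moreover, \(I\) together with one packing from each \(X_z\) is a packing, so
\[
  |I|+\sum_{z\in Z}\rho(X_z)\leq\rho(G).
\]

The set \(X_z\) contains the ball of radius \(2\Delta+1\) around \(z\). This ball is linked, and it contains a vertex at distance \(2\Delta+1\) from \(z\), because \(G\) is connected and \(|Z|\geq2\). By Proposition~\ref{prop:diameter} and Lemma~\ref{lem:tight}(a), the set \(X_z\) is not tight. Therefore
\[
  \gamma(G)\leq\Delta|I|+\sum_{z\in Z}\bigl(\Delta\rho(X_z)-1\bigr)\leq\Delta\rho(G)-|Z|. \qedhere
\]
\end{proof}

\section{Blocks and the closing lemma}\label{sec:blocks}

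This section reduces the lower bound to the construction of one finite graph for each degree.

\subsection{Blocks}

\begin{definition}\label{def:block}
A \emph{\(\Delta\)-block} is a graph \(F\) whose vertex set is partitioned into a \emph{core} and an independent set of \emph{ports}, such that:
\begin{enumerate}
\item[(B1)] every core vertex has degree \(\Delta\), and every port has degree at least \(2\) and less than \(\Delta\);
\item[(B2)] any two core vertices are at distance at most \(2\) in \(F\);
\item[(B3)] every subset of \(V(F)\) dominating the core has at least \(\Delta\) vertices.
\end{enumerate}
The \emph{spare degree} of a port \(p\) is \(\Delta-\deg_F(p)\).
\end{definition}

The seed graph \(B\) of \cite{HK} is a \(3\)-block whose only port is its root. That port has spare degree \(1\). We need blocks with few ports, all of large spare degree.

\subsection{The closing lemma}

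\begin{lemma}\label{lem:closing}
Suppose that there is a \(\Delta\)-block with \(r\geq2\) ports, of spare degrees \(d_1,\dots,d_r\geq3\). Then there are connected bridgeless \(\Delta\)-regular graphs \(G\) with arbitrarily large packing number and
\[
  \frac{\gamma(G)}{\rho(G)}\geq\Delta-\sum_{i=1}^r\frac{4\Delta}{d_i(d_i+4)} .
\]
\end{lemma}

\begin{proof}
Let \(F\) be the block, with ports \(p_1,\dots,p_r\). For each \(i\), choose an even integer \(a_i\) with \(|a_i-(d_i+2)/2|\leq1\), and put \(b_i=d_i+2-a_i\). Then \(a_i,b_i\geq2\). The Cartesian product \(H_i=K_{a_i}\square K_{b_i}\) is \(d_i\)-regular, bridgeless, and of diameter \(2\). Its order \(h_i=a_ib_i\) is even and satisfies
\[
  h_i\geq\frac{(d_i+2)^2}{4}-1=\frac{d_i(d_i+4)}{4}.
\]

Let \(M\) be a positive multiple of \(h_1\cdots h_r\), and take disjoint copies \(F_t\) of \(F\), indexed by \(t\in\Z_M\). For each \(i\), partition \(\Z_M\) into intervals of \(h_i\) consecutive residues. The intervals start at the multiples of \(h_i\) if \(i\neq2\), and at the residues congruent to \(1\) modulo \(h_2\) if \(i=2\). For each such interval, place a copy of \(H_i\) on the \(h_i\) corresponding copies of \(p_i\). The resulting graph \(G\) is \(\Delta\)-regular.

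The block \(F\) is connected by (B1) and (B2). Consecutive residues \(t,t+1\) share an interval for \(i=1\) when \(t\) is even, and for \(i=2\) when \(t\) is odd. Hence \(G\) is connected. Suppose that \(xy\) is a bridge of \(F\). The ports are independent and all degrees are at least \(2\), so each component of \(F-xy\) contains a core vertex other than \(x\) and \(y\). These two core vertices are at distance at least \(3\), contrary to (B2). Thus \(F\) is bridgeless, and so is \(G\).

The core of \(F_t\) has no neighbor outside \(F_t\), so (B3) gives \(\gamma(G)\geq\Delta M\). In particular, \(\rho(G)\geq M\) by \eqref{eq:HLR}. The cores and the copies of the graphs \(H_i\) partition \(V(G)\), and a packing contains at most one vertex from each of them. Hence \(\rho(G)\leq M(1+\sum_i1/h_i)\), and
\[
  \frac{\gamma(G)}{\rho(G)}\geq\frac{\Delta}{1+\sum_i1/h_i}\geq\Delta-\sum_{i=1}^r\frac{\Delta}{h_i}. \qedhere
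\]
\end{proof}

\subsection{An explicit block}

The following block exists only in special degrees, but it is simple and fully explicit. It is not needed in Section~\ref{sec:family}.

Let \(q=2^e\) with \(e\geq3\), and let \(\Delta=q+1\). Take the nonzero \emph{vectors} of \(\F_q^2\), and join \(u\) to \(v\) when \(u_1v_2+u_2v_1=1\). In characteristic \(2\) this creates no loops. The vectors fall into \(q+1\) \emph{fibers} of size \(q-1\), one for each one-dimensional subspace. A vector has no neighbor in its own fiber and exactly one in each other fiber. Two vectors in different fibers have a common neighbor among the vectors.

For each fiber, add a \emph{hub} adjacent to all its vectors. Split the hubs into three groups of sizes as equal as possible, and add ports \(p_1,p_2,p_3\), where \(p_i\) is adjacent to the hubs outside the \(i\)th group. Call this graph \(E_q\); its core consists of the vectors and the hubs. Replacing the three ports by one vertex adjacent to all hubs would give the polarity graph of \cite{Brown,ERS}.

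\begin{proposition}\label{prop:explicit}
The graph \(E_q\) is a \(\Delta\)-block. Consequently, \(c_\Delta\geq\Delta-108/\Delta\) whenever \(\Delta=2^e+1\) with \(e\geq3\).
\end{proposition}

\begin{proof}
A vector has degree \(q+1\), and a hub has degree \((q-1)+2\), which gives (B1). Two vectors in one fiber share a hub, two vectors in different fibers share a vector, and two hubs share a port. Every vector lies in, or has a neighbor in, each fiber, so it is within distance \(2\) of each hub. This gives (B2).

Suppose that \(D\) dominates the core and \(|D|\leq q\). Some hub is not in \(D\). Each vector dominates exactly one vertex of the fiber of that hub, so \(D\) contains at least \(q-1\) vectors. Each vector or hub dominates exactly one of the \(q+1\) hubs, so \(D\) also contains a port. Thus \(D\) consists of \(q-1\) vectors and one port. This port misses at least two hubs, so \(D\) contains vectors from two different fibers. A common neighbor of these two vectors is dominated twice, and hence at most \(q-2\) vertices of its fiber are dominated. This contradiction proves (B3).

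The spare degrees are the group sizes. They satisfy \(d_i\geq3\) and
\[
  d_i(d_i+4)\geq\frac{(\Delta-2)(\Delta+10)}{9}\geq\frac{\Delta^2}{9},
\]
so Lemma~\ref{lem:closing} gives the bound on \(c_\Delta\).
\end{proof}

\section{The regular family for every large degree}\label{sec:family}

We now construct a \(\Delta\)-block for every large \(\Delta\). The starting point is the construction of graphs of diameter two by McKay, Miller, and \v{S}ir\'a\v{n} \cite{MMS}, in the geometric form given by Hafner \cite{Hafner}. There one takes a point--line incidence graph and adds complementary Cayley graphs on the columns of points and on the classes of parallel lines.

We make two changes. First, doubling some classes lets us reach every large degree from a nearby prime. Second, we choose a Cayley graph on the columns in which antipodal points have no common neighbor. Each point then needs one further edge, whose only purpose is to reach its antipode. In one column these edges can be replaced by ports.

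\subsection{The incidence matrix and the Cayley graphs}

Let \(q\) be an odd prime, and put
\[
  k=q-1,\qquad \tau=k/2\in\Z_k,\qquad J=\{0,1,\dots,q\}.
\]
The incidences come from the classical generalized conference matrix over \(\F_q\), with its diagonal filled in.

\begin{lemma}\label{lem:matrix}
There is a map \(\varphi\colon J\times J\to\Z_k\) such that, for all distinct \(i,i'\in J\), each of the maps
\[
  j\mapsto\varphi(i,j)-\varphi(i',j)
  \qquad\text{and}\qquad
  j\mapsto\varphi(j,i)-\varphi(j,i')
\]
takes every value in \(\Z_k\).
\end{lemma}

\begin{proof}
Let \(v_0,\dots,v_q\) span the \(q+1\) one-dimensional subspaces of \(\F_q^2\), and fix an isomorphism \(\log\colon\F_q^\times\to\Z_k\). Put \(\varphi(i,i)=0\), and put \(\varphi(i,j)=\log\det(v_i,v_j)\) for \(i\neq j\). For \(j\notin\{i,i'\}\), write \(v_j=\alpha v_i+\beta v_{i'}\) with \(\alpha,\beta\neq0\). Both differences in the statement equal \(\log(-\beta/\alpha)\), and \(-\beta/\alpha\) runs through \(\F_q^\times\) as \(j\) varies.
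\end{proof}

For a set \(R\subseteq\Z_k\setminus\{0\}\) with \(R=-R\), let \(C_1(R)\) be the Cayley graph on \(\Z_k\) in which \(y\) and \(y'\) are adjacent when \(y-y'\in R\). A \emph{\(2\)-lift} of \(C_1(R)\) is obtained by replacing each vertex \(y\) with two copies, and each edge with one of the two perfect matchings between the corresponding pairs. The \emph{height} of \(y\), and of each of its copies, is \(y\). Both in \(C_1(R)\) and in a \(2\)-lift, a vertex of height \(y\) has exactly one neighbor of each height in \(y+R\), and no other neighbors.

\begin{lemma}\label{lem:cayley}
Let \(k\) be sufficiently large, and let \(s\) be an even integer with \(0.3k\leq s\leq0.45k\). There are a partition \(\Z_k\setminus\{0\}=S\cup T\) with \(S=-S\), and \(2\)-lifts \(C_2(S)\) of \(C_1(S)\) and \(C_2(T)\) of \(C_1(T)\), such that the following hold for \(\lambda\in\{1,2\}\).
\begin{enumerate}
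\item[(a)] We have \(|S|=s\), \(\tau\notin S\), and \(S\cap(S+\tau)=\varnothing\).
\item[(b)] Two vertices of \(C_\lambda(S)\) have a common neighbor if the difference of their heights is neither \(0\) nor \(\tau\).
\item[(c)] Two vertices of \(C_\lambda(T)\) have a common neighbor if their heights differ.
\end{enumerate}
\end{lemma}

\begin{proof}
For the integers \(x\) with \(0<x<k/4\), the four-element sets \(O_x=\{x,-x,\tau+x,\tau-x\}\) are pairwise disjoint. They avoid \(0\) and \(\tau\), and cover all but at most four elements of \(\Z_k\). Form a random set \(S_0\) by choosing, independently for each \(x\), the pair \(\{x,-x\}\) with probability \(1/4\), the pair \(\{\tau+x,\tau-x\}\) with probability \(1/4\), and nothing otherwise. The expected size of \(S_0\) is at most \(k/4\).

Fix \(\delta\notin\{0,\tau\}\). If \(y\) and \(y-\delta\) lie in the same set \(O_x\), then \(2y\in\{\delta,\delta+\tau\}\), which holds for at most four values of \(y\). So for at least \(k-12\) values of \(y\), the elements \(y\) and \(y-\delta\) lie in two different sets \(O_x\). Each \(O_x\) is involved for at most eight values of \(y\). We can therefore greedily choose at least \((k-12)/16\geq k/20\) of these values so that no \(O_x\) is involved twice. For the chosen values, the events \(\{y,y-\delta\}\subseteq S_0\) are independent and have probability \(1/16\). By Chernoff's bound and a union bound over \(\delta\), some outcome satisfies
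\[
  |S_0|\leq0.3k
  \qquad\text{and}\qquad
  |S_0\cap(S_0+\delta)|\geq k/400\quad\text{for all }\delta\notin\{0,\tau\}.
\]
There are at least \(k/4-1\) sets \(O_x\). Hence, by adding pairs \(\{x,-x\}\) from sets \(O_x\) disjoint from \(S_0\), we can enlarge \(S_0\) to a set \(S\) of size \(s\). Put \(T=\Z_k\setminus(S\cup\{0\})\). Then (a) holds.

In \(C_1(S)\), two vertices as in (b) have at least \(k/400\) common neighbors. In \(C_1(T)\), any two vertices have at least \(2|T|-k\geq k/10-2\geq k/400\) common neighbors. This settles the case \(\lambda=1\).

Choose the matchings in the two lifts independently and uniformly at random. Consider two vertices of a lift as in (b) or (c). Their heights are joined by at least \(k/400\) edge-disjoint paths of length two. Each path lifts to a path between the two vertices with probability \(1/2\), independently of the others. Thus (b) or (c) fails with probability at most \(2(2k)^2\,2^{-k/400}<1\).
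\end{proof}

\subsection{\texorpdfstring{The block \(F_\Delta\)}{The block F-Delta}}

Let \(\Delta\) be sufficiently large. By the prime number theorem, we can choose the prime \(q\) so that
\[
  0.6\Delta\leq k\leq0.63\Delta .
\]
Choose \(\kappa\in\{1,2\}\) with \(\kappa\equiv\Delta\pmod2\), and put
\[
  s=2k+\kappa-\Delta,\qquad n=\Delta-s-1.
\]
Then \(s\) is even, \(k/3\leq s\leq0.45k\), and \(k+2\leq n\leq2k+4\). Since \(|J|=k+2\), we can choose \(\lambda_j\in\{1,2\}\) for \(j\in J\) with \(\sum_j\lambda_j=n\). Take \(\varphi\), \(S\), \(T\), and the lifts from Lemmas~\ref{lem:matrix} and~\ref{lem:cayley}. As \(|T|=k-1-s\), we have
\begin{equation}\label{eq:degrees}
  \Delta=n+s+1=(k+1)+\kappa+|T|
  \qquad\text{and}\qquad
  \Delta<2k .
\end{equation}

\begin{definition}\label{def:F}
The graph \(F_\Delta\) consists of \emph{columns} \(W_i\) \((i\in J)\), whose vertices are called \emph{points}, \emph{classes} \(L_j\) \((j\in J)\), whose vertices are called \emph{lines}, and seven ports.
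\begin{enumerate}
\item[(a)] For \(1\leq i\leq q\), the column \(W_i\) is a copy of \(C_1(S)\) with the additional edges joining \(y\) to \(y+\tau\), for \(y\in\Z_k\). The column \(W_0\) is a copy of \(C_\kappa(S)\).
\item[(b)] The class \(L_j\) is a copy of \(C_{\lambda_j}(T)\).
\item[(c)] A point of height \(y\) in \(W_i\) and a line of height \(z\) in \(L_j\) are adjacent if and only if \(y=z+\varphi(i,j)\).
\item[(d)] The \(k/2\) pairs \(\{y,y+\tau\}\) are split into seven groups of sizes as equal as possible. Each group has one port, which is adjacent to the points of \(W_0\) whose heights occur in that group.
\end{enumerate}
There are no other edges. The core consists of the points and the lines.
\end{definition}

Every port \(p\) satisfies
\begin{equation}\label{eq:port}
  2\leq\deg(p)\leq2\kappa\lceil k/14\rceil\leq\frac{2k}{7}+4\leq\min\{s,\Delta/5\}.
\end{equation}

\begin{lemma}\label{lem:structure}
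The graph \(F_\Delta\) satisfies \textup{(B1)} and \textup{(B2)}. Moreover, any two points in different columns are adjacent to a common line.
\end{lemma}

\begin{proof}
A point is adjacent to \(n\) lines, to \(s\) points through the Cayley graph or its lift, and to one further point or port. A line is adjacent to \((k+1)+\kappa\) points and \(|T|\) lines. So (B1) follows from \eqref{eq:degrees} and \eqref{eq:port}.

Consider points of heights \(y\) and \(y'\) in different columns \(W_i\) and \(W_{i'}\). Lemma~\ref{lem:matrix} gives \(j\) with \(\varphi(i,j)-\varphi(i',j)=y-y'\), and a line of height \(y-\varphi(i,j)\) in \(L_j\) is adjacent to both. In the same way, the second map in Lemma~\ref{lem:matrix} shows that two lines in different classes are adjacent to a common point.

Consider two points in one column. If their heights agree, they are adjacent to a common line. If their heights differ by \(\tau\), they are adjacent or share a port. Otherwise Lemma~\ref{lem:cayley}(b) applies. Two lines in one class are adjacent to a common point if their heights agree, and otherwise Lemma~\ref{lem:cayley}(c) applies.

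Finally, consider a point \(w\in W_i\) of height \(y\) and a line \(\ell\in L_j\) of height \(z\). Put \(\delta=y-z-\varphi(i,j)\). If \(\delta=0\), then \(w\) and \(\ell\) are adjacent. If \(\delta\in S\), then \(w\) has a neighbor of height \(y-\delta\) in \(W_i\), and this neighbor is adjacent to \(\ell\). If \(\delta\in T\), then \(\ell\) has a neighbor of height \(z+\delta\) in \(L_j\), and this neighbor is adjacent to \(w\).
\end{proof}

\begin{lemma}\label{lem:domination}
The graph \(F_\Delta\) satisfies \textup{(B3)}.
\end{lemma}

\begin{proof}
Suppose that \(D\) dominates the core and \(|D|\leq\Delta-1\). Put \(a_i=|D\cap W_i|\) for \(1\leq i\leq q\), and let \(a_0\) be the number of vertices of \(D\) that lie in \(W_0\) or are ports. Put \(b_j=|D\cap L_j|\) and \(b=\sum_jb_j\).

\smallskip
\noindent\emph{Step 1: \(b\geq k\).}
For \(i\geq1\), a point of \(W_i\) dominates \(s+2\) vertices of \(W_i\), a line dominates one, and all other vertices dominate none. In \(W_0\), a point of \(W_0\) or a port dominates at most \(s+1\) vertices, by \eqref{eq:port}, a line dominates \(\kappa\), and all other vertices dominate none. Therefore
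\begin{equation}\label{eq:columns}
  b\geq k-a_i(s+2)\quad(1\leq i\leq q),
  \qquad
  b\geq k-\frac{a_0(s+1)}{\kappa}.
\end{equation}
It suffices to show that \(a_i=0\) for some \(i\geq1\). Suppose not, so that \(a_1+\dots+a_q\geq k+1\). Since \(|D|<2k\), some \(i\geq1\) has \(a_i=1\), and \eqref{eq:columns} gives \(b\geq|T|-1\). If \(a_0>\kappa\), it follows that \(a_0+b\geq\kappa+|T|\). If \(a_0\leq\kappa\), the second inequality in \eqref{eq:columns} gives
\[
  b\geq|T|+\frac{(\kappa-a_0)(s+1)}{\kappa}\geq|T|+\kappa-a_0 ,
\]
with the same conclusion. In both cases \(|D|\geq(k+1)+\kappa+|T|=\Delta\), a contradiction.

\smallskip
\noindent\emph{Step 2: \(D\) consists of exactly \(s\) points and exactly \(\lambda_j\) lines from each class \(L_j\).}
Call a height \emph{open} in \(L_j\) if some line of that height in \(L_j\) is not dominated by \(D\cap L_j\). For each open height, \(D\) contains a point adjacent to the lines of that height. Each point is adjacent to lines of only one height in \(L_j\). So \(D\) contains at least as many points as \(L_j\) has open heights.

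A line of height \(z\) dominates at most one line of each height in its class, and none with height in \(z+S\). This has two consequences:
\begin{enumerate}
\item[(i)] if \(b_j<\lambda_j\), then all \(k\) heights are open in \(L_j\);
\item[(ii)] if \(b_j=\lambda_j\) and \(D\cap L_j\) contains a line of height \(z\), then all \(s\) heights in \(z+S\) are open in \(L_j\).
\end{enumerate}
By Step~1 and \(|D|<2k\), the set \(D\) has fewer than \(k\) points. Hence (i) gives \(b_j\geq\lambda_j\) for all \(j\). If all these inequalities were strict, then \(b\geq n+k+2>\Delta\). So \(b_j=\lambda_j\) for some \(j\), and by (ii) the set \(D\) has at least \(s\) points. It also has at least \(n\) lines, and \(n+s=\Delta-1\). The claim follows.

\smallskip
\noindent\emph{Step 3: some point is not dominated.}
Let \(\ell\in D\cap L_j\) be a line of height \(z\). By (ii) and Step~2, the \(s\) points of \(D\) are adjacent in \(L_j\) to lines of the \(s\) heights in \(z+S\), one point for each height. Since \(D\) meets every class, no two points of \(D\) are adjacent to a common line. By Lemma~\ref{lem:structure}, all points of \(D\) lie in a single column \(W_i\).

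Let \(Y\) be the set of their heights. For a line \(\ell\in D\cap L_j\) of height \(z\), let \(y(\ell)=z+\varphi(i,j)\) be the height of its neighbors in \(W_i\). The preceding paragraph shows that
\[
  Y=y(\ell)+S\qquad\text{for every line }\ell\in D .
\]
Fix one line \(\ell_0\in D\), put \(y_0=y(\ell_0)\), and let \(w\in W_i\) be a point of height \(y_0+\tau\).

If a line of \(D\) were adjacent to \(w\), then \(y_0+\tau+S=Y=y_0+S\), contrary to Lemma~\ref{lem:cayley}(a). A point of \(W_i\) dominating \(w\) has its height in
\[
  \{y_0,\ y_0+\tau\}\cup(y_0+\tau+S).
\]
This set is disjoint from \(Y=y_0+S\), because \(0,\tau\notin S\) and \(S\cap(S+\tau)=\varnothing\). Finally, \(D\) contains no port, by Step~2. Hence \(w\) is not dominated, a contradiction.
\end{proof}

\subsection{The completed family}

\begin{theorem}\label{thm:lower}
For every sufficiently large \(\Delta\), there are connected bridgeless \(\Delta\)-regular graphs \(G\) with arbitrarily large packing number and
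\[
  \gamma(G)\geq\left(\Delta-\frac{44}{\Delta}\right)\rho(G).
\]
Consequently, \(c_\Delta\geq\Delta-44/\Delta\).
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:structure} and~\ref{lem:domination}, the graph \(F_\Delta\) is a \(\Delta\)-block. By \eqref{eq:port}, each of its seven ports has spare degree at least \(4\Delta/5\). Lemma~\ref{lem:closing} therefore gives graphs with
\[
  \frac{\gamma(G)}{\rho(G)}\geq\Delta-\frac{7\cdot4\Delta}{(4\Delta/5)^2}=\Delta-\frac{175}{4\Delta}>\Delta-\frac{44}{\Delta}. \qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove \eqref{eq:main}. They separate the two proposals of G\'omez and Guti\'errez. On the one hand, Theorem~\ref{thm:upper} gives
\[
  \gamma(G)\leq\Delta(\rho(G)-1)+1
  \qquad\text{whenever}\qquad
  \rho(G)\geq(\Delta-1)\Delta^{4\Delta+9},
\]
so for each \(\Delta\geq2\) the weaker inequality \eqref{eq:relaxed} has at most finitely many exceptions. On the other hand, for every \(\varepsilon>0\) and all large \(\Delta\), the difference \(\gamma(G)-(\Delta-\varepsilon)\rho(G)\) is unbounded on connected bridgeless \(\Delta\)-regular graphs. Proposition~\ref{prop:explicit} gives explicit counterexamples to Conjecture~\ref{conj:GG} for \(\Delta=129,257,513,\dots\).

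Two questions remain. First, we have not computed the threshold in Theorem~\ref{thm:lower}, and our results do not improve the known bounds for \(\Delta=3\). Second, our two estimates for the vanishing quantity \(\Delta-c_\Delta\) are far apart. If the bound \(2\Delta\) in Proposition~\ref{prop:diameter} could be replaced by an absolute constant, the proof of Theorem~\ref{thm:upper} would show that this quantity decays only polynomially. We propose the following.

\begin{conjecture}
\leavevmode
\begin{enumerate}
\item For every \(\Delta\geq3\), we have \(c_\Delta>\Delta-1\).
\item There is an absolute constant \(C\) such that \(c_\Delta\leq\Delta-\Delta^{-C}\) for every \(\Delta\geq3\).
\end{enumerate}
\end{conjecture}

\end{document}
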